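# Sharp Thresholds for Self-Sustained Oscillation in Random Networks of Excitable Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that random networks of diffusively coupled excitable elements can oscillate indefinitely after a random stimulus. We prove this for the Bär model on random regular networks of degree 3, when the activator is fast and the stimulus is sparse. If a fraction $p\le N^{-4/9}$ of the $N$ nodes is displaced into two specified phases, the network fires forever with probability $1-e^{-3Np^2/4}+o(1)$ above an explicit critical coupling, and falls silent below it. The period is logarithmic in $N$. We also construct, on any connected network of degree 3, a periodic solution for every sufficiently sparse assignment of pulses to the loops. A random network has exponentially many such solutions, and their periods are controlled by the smallest loop length per pulse.

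---

Units that are silent in isolation can sustain a rhythm once they are coupled, if a pulse can be made to travel one way around a loop. This mechanism has been studied in electrically coupled neurons [1,2] and in small-world networks [3]. McGraw and Menzinger [4] integrated the Bär model on random networks of 200 nodes and found that random initial conditions readily lead to a coherently oscillating state (COS). A minimum coupling and a spread of initial phases were both needed, many different states occurred, and the period grew with the length of the driving loop per circulating pulse. Liao et al. [5,6] traced such oscillations to a few adjacent pairs of nodes, a "center" and its "driver", and started them by exciting a center while blocking its link to the driver. These conclusions rest on simulation and heuristic argument.

Loops have yielded rigorous results for cellular automata, where the winding number around a loop can be conserved [7]. For the three-state Greenberg–Hastings automaton, Gravner, Lyu and Sivakoff [8] showed that the firing rate is the largest winding per unit length of a loop, and that supercritical Erdős–Rényi networks oscillate with high probability. For differential equations, proofs cover fronts and pulses on chains [9,10]. The Kuramoto model on random networks of degree 3 has recently been shown to have non-synchronized stable states, but whether random initial conditions reach them was left open [11]. The difficulty with diffusively coupled excitable elements is that winding numbers need not be conserved. Inputs add, so pulses travel at varying speeds, and a pulse can run into the refractory tail of its predecessor and be blocked.

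This letter excludes such blocking for all time and so gives, to our knowledge, the first proof that random initial conditions produce perpetual oscillation in excitable differential equations on a random network. We locate the thresholds in stimulus density and in coupling, determine the period, and construct exponentially many exactly periodic states. The results require a small time-scale ratio $\varepsilon$, which does not have to shrink as the network grows.

The equations are those of Ref. [4], with the kinetics of Bär and Eiswirth [12]:

$$
\dot u_i=\frac1\varepsilon u_i(1-u_i)(u_i-\theta_i)+D\sum_jA_{ij}(u_j-u_i),\qquad \dot v_i=f(u_i)-v_i. \tag{1}
$$

Here $A$ is the adjacency matrix, $\theta_i=(v_i+b)/a$ and $a=0.84$. The function $f$ vanishes for $u\le1/3$ and equals $1-6.75\,u(u-1)^2$ on $[1/3,1]$. The square $0\le u_i,v_i\le1$ is invariant. We put

$$
h=\sqrt{\varepsilon D},\qquad \tau_0=\sqrt{\varepsilon/D},\qquad \beta=\frac{b}{ah},
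$$

and take $\varepsilon$ small at fixed $D$ and $\beta$. For $\beta<2$ define

$$
\tau_m=\tau_0\int_0^\infty\frac{dx}{x^2-\beta x+m},\qquad m=1,2,3. \tag{2}
$$

This will be the firing delay of a node with $m$ simultaneous inputs.

The topology is the uniform random regular network of degree 3 (RRN3) on $N$ nodes. Each node is independently left at $(0,0)$ with probability $1-p$, or displaced into one of two phases with probability $p/2$ each:

- **E** (late in a pulse): $0.85\le u\le0.9$ and $0.65\le v\le0.7$.
- **R** (late in recovery): $u=0$ and $3.7v_c\le v\le4v_c$, where $v_c=ah(2-\beta)$. For $\beta>2$, any $v\in[0,1]$ is allowed.

The position within these ranges is arbitrary. A link joining an E node to an R node is a *defect*. Borrowing the names of Ref. [6], we call its E end a *center* and its R end a *driver*.

A node *fires* when $u$ rises through a small fixed level $\eta$, and E nodes fire at $t=0$. Let $t_i(n)$ be the time of the $n$th firing of node $i$, and let $\sigma_n=\min_it_i(n)$ be the start of the $n$th wave.

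**Theorem 1.** *Fix $D>0$, $0<\beta<2$ and an accuracy $\zeta>0$. For every sufficiently small $\varepsilon$ and any $p=p(N)\le N^{-4/9}$, the following hold with probability tending to 1 as $N\to\infty$.*

*(a) If there is no defect, the network returns to rest. Otherwise every node fires infinitely often. The probability of oscillation is*

$$
P_{\rm osc}=1-e^{-3Np^2/4}+o(1). \tag{3}
$$

*(b) In the oscillating case, $t_i(n)-\sigma_n\le(1+\zeta)\tau_1\log_2N$ for all $i$ and all $n\ge2$, so all nodes fire at the same rate. Moreover, for $n\ge 2$,*

$$
(1-\zeta)\,\tau_1\log_2\frac1{Np^4}\le\sigma_{n+1}-\sigma_n\le(1+\zeta)\,\tau_1\log_2N. \tag{4}
$$

*(c) In each wave after the first, all but $\zeta N$ nodes have $u\ge1-\zeta$ at a common instant.*

*If instead $\beta>2$, then for small $\varepsilon$ and the same $p$, with probability tending to 1 no node fires more than once.*

Thus the critical coupling is $D_l=b^2/(4a^2\varepsilon)$ to leading order, and the critical number of displaced nodes is of order $\sqrt N$. For $p=N^{-1/2+o(1)}$, Eq. (4) fixes the period at $\tau_1\log_2N$ to within the accuracy $\zeta$.

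In the proof we assume $\zeta\le0.004$. Errors of a constant times $\zeta$ are absorbed by starting from a smaller $\zeta$. We choose $\eta\le\min(\zeta,\beta^2/32)$ sufficiently small, then $\varepsilon$ small, then $N$ large. Write $\tau^+=(1+\zeta)\tau_1$ and $\tau_m^-=(1-\zeta)\tau_m$.

We begin with the behavior of a single node, treating its neighbors as arbitrary signals in $[0,1]$. A node is *low* if $u\le\eta$, *quiet* if $u\le x_0h$ with $x_0=8\eta/\beta$, and *recovered* if $v\le a\eta h$.

**Lemma 1.** *Suppose that a node fires at $t_0$ with $\theta\le\eta/2$, or is of type E with $t_0=0$. Put $W=250$. Whatever its neighbors do:*

*(a) $u\ge1-\eta$ from $t_0+\eta\tau_0$ until $t_0+1.6$, or until time $0.5$ for type E.*

*(b) The node does not fire again up to $t_0+3W$, and it is quiet on $[t_0+W,t_0+3W]$.*

*(c) An E node with a neighbor that is low on $[0,1.1]$ is quiet on $[1.1,3W]$.*

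*Proof.* The coupling contributes at most $3h^2$ in size to $\varepsilon\dot u$, and $\theta$ changes at a bounded rate. The initial gap $u-\theta>0$ therefore drives $u$ to $1-\eta$ in a time $O(\varepsilon)\ll\tau_0$. At $u=1-\eta$ the flow points upward until $\theta$ reaches $1-2\eta>0.98$, which requires $v>0.82$. Since $\dot v\le1-v$, this takes longer than $1.6$ from $v\le0.01$, and longer than $0.5$ from $v\le0.7$. This proves (a).

Let $t_f$ be the first later time at which $u=0.95$. Until then $\dot v\ge0.98-v$, so $\theta(t_f)\ge0.98$. Also, unless $t_f$ comes sooner, $\theta\ge1.02$ from time $t_0+2.2$ on, or from time $1.05$ on for type E. The variable $y=1-u$ obeys

$$
\varepsilon\dot y=yu(\theta-u)+h^2\sum_jA_{ij}(y_j-y).
$$

Hence $\varepsilon\dot y\ge-2y$ always, and $\varepsilon\dot y\ge0.018\,y+h^2\sum_jA_{ij}y_j$ while $\theta\ge1.02$ and $u\ge0.95$. Thus $y\ge\eta e^{-4.4/\varepsilon}$ at $t_0+2.2$, and $y$ reaches $0.05$ within a further time $4.4/0.018+o(1)<245$. If a neighbor is low, the source term exceeds $h^2/2$ and the further time is only $O(\varepsilon\ln(1/h))$.

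After $t_f$ we have $\varepsilon\dot u\le-0.001u+3h^2$ as long as $\theta\ge0.97$. So $u$ falls monotonically to $x_0h$ in a time $O(\varepsilon\ln(1/h))$, too short for $\theta$ to drop by $0.01$. Since $\dot v\ge-v$, the threshold $\theta$ stays above a positive constant until $t_0+3W$. During that time the flow at $u=x_0h$ points downward. ∎

We call the response in Lemma 1 a *pulse*, and a *full pulse* if it is not the initial pulse of an E node.

**Lemma 2.** *Let $\beta<2$.*

*(a) A quiet node with three low neighbors stays quiet.*

*(b) If a node is quiet at $t_1$, and at most $m$ of its neighbors fail to be low between then and its firing, it cannot fire before $t_1+\tau_m^-$.*

*(c) A quiet, recovered node whose neighbor starts a pulse at $t_1$ fires by $t_1+\tau^+$.*

*(d) An R node that has not yet fired, and whose neighbor starts a full pulse at $t_1$, fires by $t_1+1.6$.*

*(e) An R node with one E neighbor, whose other neighbors are low until time $1.2$, does not fire by then and is quiet at that time.*

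*Proof.* Put $x=u/h$, $s=t/\tau_0$, $\vartheta=\theta/h\ge\beta$ and $I=\sum_jA_{ij}u_j$. Then $dx/ds=(1-u)x(x-\vartheta)+I-3u$. While the node is low, $v$ decays as $e^{-t}$ and

$$
(1-\eta)x^2-\vartheta x+I-3\eta\le\frac{dx}{ds}\le x^2-(1-\eta)\vartheta x+I. \tag{5}
$$

This is a controlled version of the usual quadratic normal form [13]. For (a), the right side is negative at $x=x_0\le\beta/4$ when $I\le3\eta$. The delays in (b) and (c) are respectively at least and at most

$$
\tau_0\int_{x_0}^{1/\eta}\frac{dx}{x^2-(1-\eta)\beta x+m+3\eta},\qquad
\eta\tau_0+\tau_0\int_0^\infty\frac{dx}{(1-\eta)x^2-(\beta+\eta)x+1-4\eta}.
$$

These tend to $\tau_m$ and $\tau_1$ as $\eta\to0$.

An R node has $\vartheta\ge2+0.1(2-\beta)$ for $t\le1.2$ and $\vartheta\le2-0.1(2-\beta)$ for $t\ge1.5$. In (d), the left side of (5) therefore forces a firing within $O(\tau_0)$ of $\max(t_1,1.5)$. In (e), the right side is negative at $x=1$ up to time $1.2$, so the node stays low. By Lemma 1(c), its E neighbor is low from time $1.1$. After that $dx/ds\le-0.9x+3\eta$, and $x$ falls below $x_0$ in a time $O(\tau_0)$. ∎

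We use the recovery time $\Lambda=W+\ln(1/(a\eta h))$, which exceeds $5W$ for small $\varepsilon$. A node that fires at $t_0$ and stays low after $t_0+W$ is recovered at $t_0+\Lambda$. An R node that has not fired is recovered by time $\Lambda-2$.

We turn to the geometry of the defects. Let $G'$ be the network with the defect links removed, let $d(i)$ be the distance in $G'$ from $i$ to the nearest center, and put $\lambda=\log_2N$. Consider two families of self-avoiding paths in $G'$:

- $\mathcal P_1$: paths from an E node to a driver, with no E node or driver in between.
- $\mathcal P_2$: paths from a center to a driver, with no center or driver in between.

**Lemma 3.** *Fix $0<\omega<1/2$ and let $N^{-1/2}/\ln N\le p\le N^{-4/9}$. With probability tending to 1:*

*(a) There are $o(N)$ defects, and no two share a node.*

*(b) With $\ell_1=0.33\lambda$ and $\ell_2=(1-\zeta)\log_2(1/Np^4)\ge0.77\lambda$,*

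$$
\sum_{P\in\mathcal P_n}\omega^{|P|}\le\omega^{\ell_n},\qquad n=1,2. \tag{6}
$$

*In particular, every path in $\mathcal P_n$ has length $|P|\ge\ell_n$.*

*(c) Every node with $1\le d(i)\le d_0=\lfloor0.38\lambda\rfloor$ has exactly one neighbor in $G'$ with smaller $d$.*

*(d) The diameter of $G'$ is at most $(1+3\zeta)\lambda$, and every node is within distance $0.51\lambda$ of an E node in $G'$.*

*Proof.* We generate the network by pairing $3N$ half-links uniformly at random. Conditioned on having no self-links or double links, this gives RRN3, and the conditioning event has probability tending to $e^{-2}$ [14]. So events of vanishing probability remain so. Below, $C$ and $c$ denote positive constants.

There are at most $3N2^{l-1}$ directed paths of length $l$. The expected number of rooted, directed loops of length $l$ is

$$
\prod_{j=0}^{l-1}\frac{6(N-j)}{3N-1-2j}\le3\cdot2^{l-1}.
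$$

For (a), the expected number of defects is $O(Np^2)$, and that of adjacent pairs of defects is $O(Np^3)\to0$.

For (b), extend a path in $\mathcal P_1$ by the defect at its driver. The result is a path with three prescribed node types or a loop with two. Extending a path in $\mathcal P_2$ at both ends gives a path with four prescribed types or a loop with two. The expected number of paths of length $l$ in $\mathcal P_n$ is therefore at most $Q_n2^l$, where

$$
Q_1=C(Np^3+p^2),\qquad Q_2=C(Np^4+p^2).
$$

In both cases $Q_n2^{\ell_n}\to0$. With high probability there is then no path shorter than $\ell_n$. Since $2\omega<1$, the remaining terms of (6) have expectation at most $CQ_n(2\omega)^{\ell_n}=o(\omega^{\ell_n})$, and Markov's inequality applies.

For (c), note from (b) that all drivers have $d>d_0$. If a node with $d\le d_0$ has two neighbors with smaller $d$, follow both back toward the centers. If the routes never meet, they form a path of length at most $2d_0$ between two centers. If they meet, they form a loop of some length $2j$ with a stem of length at most $d_0-j$ leading to a center. With the drivers attached, the expected number of these structures is at most $C(Np^4+p^2)2^{2d_0}\to0$.

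For (d) we adapt the search argument of Ref. [15]. Fix the node types. We may assume that at most $2pN$ nodes are displaced and that at least $pN/4$ are of type E. Starting from any node, pair half-links generation by generation up to generation $\rho=\lceil(\frac12+\zeta)\lambda\rceil$. Continue only through new, undisplaced nodes, so that the search stays in $G'$. Give a half-link in generation $j$ the weight $2^{-j}$. The total weight starts at 3 and is conserved by successful steps. Hitting a displaced node loses at most $2^{-j}$, and hitting a node already found loses at most $2\cdot2^{-j}$.

The first $\lceil\lambda/20\rceil$ generations contain $O(N^{1/20})$ steps. The two kinds of failure there have probabilities $O(N^{-4/9})$ and $O(N^{-19/20})$ per step. Losing more than 2 requires three failures of the first kind, or two failures including one of the second kind. This has probability $o(1/N)$.

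Later steps fail with probability $O(N^{-4/9})$. By the binomial tail bound, generation $j$ has more than $2^jN^{-1/100}$ failures with probability at most $\exp(-cN^{1/25})$. Otherwise the later losses total $o(1)$. So with high probability every starting node has at least $N^{1/2+\zeta}/2$ unpaired half-links in generation $\rho$.

Two such searches that share no node fail to be joined by a link with probability at most $\exp(-cN^{2\zeta})$. A search that has not reached an E node through $G'$ fails to do so at the next generation with probability at most $\exp(-cpN^{1/2+\zeta})$. Union bounds give the distances $2\rho+1$ and $\rho+1$, which proves (d). ∎

*Proof of Theorem 1.* Let $\beta<2$, and suppose first that there is a defect and that the conclusions of Lemma 3 hold, with $\omega$ as chosen below. Call a firing at time $t$ *premature* in either of two cases:

1. A neighbor of the firing node fired during $(t-\Lambda,t-2W)$.
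2. The firing node is adjacent to a driver and $t<\Lambda$. The initial firings of the centers are exempt.

Let $t^*$ be the time of the first premature firing. We analyze the firings up to and including $t^*$, in order of time, and then show that $t^*=\infty$.

If a node fires at $t_0$, any firing of a neighbor before $t^*$ occurs either by $t_0+2W$ or no earlier than $t_0+\Lambda$. In the first case the neighbor's pulse is over by $t_0+3W$. By Lemmas 1 and 2(a), the node therefore stays quiet, is recovered at $t_0+\Lambda$, and remains so until a neighbor fires. Call the neighbors' firings from $t_0+\Lambda$ until the node's next firing the *inputs* of that firing. For the first firing of a node not of type E, all earlier firings of neighbors are inputs. The exception is the initial pulse of a center, which leaves its driver quiet by Lemma 2(e). In particular, no driver fires before time $\Lambda$.

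Lemma 2 now gives two rules.

- Every firing at $t>0$ has an input and starts a full pulse. If it has $m$ inputs, it follows the earliest by at least $\tau_m^-$.
- It follows the earliest input by at most $\tau^+$. The only exception is the first firing of an R node whose earliest input precedes $\Lambda-2$, where the delay is at most $1.6$.

Apart from the ignored initial pulses, a firing before $t^*$ either follows a firing of a given neighbor by at most $2W$ or is an input to that neighbor. It thus has a *partner* firing at that neighbor within $2W$. The partner is unique because firings of one node are at least $\Lambda>4W$ apart. Counting from $t=0$, the $n$th firings at the two ends of a link of $G'$ are partners. On a defect, the $n$th firing of the driver is the partner of the $(n+1)$th firing of the center.

The second rule gives upper bounds. If $i$ and $j$ are at distance $l$ in $G'$, and $e$ is a center with driver $r$, then

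$$
t_i(n)\le t_j(n)+l\tau^++\Lambda,\qquad t_e(n+1)\le t_r(n)+\tau^+. \tag{7}
$$

Here any time beyond $t^*$ is read as $t^*$. The term $\Lambda$ covers all the exceptional delays, since they end before time $\Lambda$.

Lower bounds are harder because converging inputs speed up a wave. Let $\sigma_n'$ be the earliest $n$th firing of a driver. The earliest $(n+1)$th firing in the network can only have as its input the $n$th firing of a driver, so $\sigma_{n+1}>\sigma_n'$. Call the E nodes the *sources* of wave 1, and the centers the sources of later waves. Up to time $\sigma_n'$, every $n$th firing at a non-source then has as inputs only $n$th firings along links of $G'$.

Choose $\kappa$ so that $\omega=e^{-\kappa\tau_1^-}$ is slightly less than $1/2$ and $\omega(1+e^{\kappa\tau_3^-})\ge1$. This is possible because the last inequality is strict at $\omega=1/2$. Put $z_i=e^{-\kappa(t_i(n)-\sigma_n)}$. Each of the firings just described satisfies

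$$
z_i\le\omega\sum_{\text{inputs }j}z_j. \tag{8}
$$

Indeed, a single input has $z_j\ge z_i/\omega$. With two or more inputs, the earliest has $z_j\ge e^{\kappa\tau_3^-}z_i$ and another has $z_j\ge z_i$.

Iterate (8) backward from the first driver to fire, stopping at the sources, where $z\le1$. Firing times strictly decrease along the resulting paths, so these belong to $\mathcal P_1$ for $n=1$ and to $\mathcal P_2$ for $n\ge2$. By (6),

$$
\sigma_2\ge\tau_1^-\ell_1,\qquad \sigma_{n+1}-\sigma_n\ge\tau_1^-\ell_2\quad(n\ge2). \tag{9}
$$

Near the centers there is a second bound:

$$
t_i(n)\ge\sigma_n+\tau_1^-\min(d(i),d_0)\qquad(n\ge2). \tag{10}
$$

To see this, take $1\le l\le d_0$ and consider the earliest $n$th firing among nodes with $d\ge l$. These nodes include the drivers, so that firing occurs by $\sigma_n'$, and its inputs come from neighbors in $G'$ with $d<l$. By Lemma 3(c) it has exactly one input. Induction on $l$ gives (10).

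We can now bound the interval between the $n$th and $(n+1)$th firings of any node $i$, when the latter occurs by $t^*$. Measure time in units of $\tau_1^-\lambda$ and drop terms that vanish as $N\to\infty$. Note that $\tau^+/\tau_1^-<1.01$, and that by (7) and Lemma 3(d) wave $n$ reaches every node by $\sigma_n+1.03$.

Suppose that $d(i)>d_0$. Then $t_i(n+1)\ge\sigma_{n+1}+0.38$ by (10).

- For $n=1$, Lemma 3(d) gives $t_i(1)\le0.52$. The interval is at least $0.33+0.38-0.52=0.19$.
- For $n\ge2$, the interval is at least $0.77+0.38-1.03=0.12$.

Suppose that $d(i)\le d_0$, and let $e$ be the nearest center. By (7) and (10), the interval is at least $\sigma_{n+1}-t_e(n)-0.01$.

- For $n=1$ we have $t_e(1)=0$, and the interval is at least $0.32$.
- For $n\ge2$, Eq. (7) gives $t_e(n)\le\sigma_{n-1}+1.03$. The interval is at least $0.33+0.77-1.03-0.01=0.06$.

In the original units, every interval exceeds $0.05\,\tau_1^-\log_2N$. This is larger than $\Lambda+2W$ for large $N$.

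Now suppose that $t^*<\infty$. If the firing at $t^*$ is premature in the first sense, the neighbor's earlier firing has a partner at the firing node, because no driver fires before $\Lambda$. That node has then fired twice within $\Lambda+2W$, a contradiction. If the firing is premature in the second sense, tracing its inputs back to an E node gives a path in $\mathcal P_1$ of length at most $\Lambda/\tau_3^-+1$. This contradicts Lemma 3(b). Hence $t^*=\infty$. By (7) and induction every $t_i(n)$ is finite, and (7) and (9) give part (b).

If there is no defect, the same rules hold without any geometric assumption. The earliest second firing would have no input, so no node fires twice and no firing is premature. All nodes eventually become quiet. The coupling is nonpositive at a node where $u$ is largest, so $\max_iu_i$ decays exponentially, and so does every $v_i$. For $p<N^{-1/2}/\ln N$, the range not covered by Lemma 3, there is no defect with high probability.

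On any network of degree 3, the number of defects is a sum of $3N/2$ indicators of mean $p^2/2$, dependent only for links that share a node. The Chen–Stein theorem [16] bounds the error of the Poisson approximation by the sums of the product probabilities and joint probabilities over dependent pairs. These sums are $O(Np^3)$, which gives (3).

For (c), we use the fact that with high probability every set $S$ of at most $N/2$ nodes in RRN3 has at least $c|S|$ outgoing links [17]. Removing $o(N)$ defects does not change the consequence that a set of at least $\zeta N$ nodes grows to $(1-\zeta)N$ nodes within a number $l(\zeta)$ of steps independent of $N$. By the second rule, all but $2\zeta N$ nodes therefore make their $n$th firing in a window of length $l(\zeta)\tau^+=O(\sqrt\varepsilon)$. By Lemma 1(a), their plateaus overlap.

Finally let $\beta>2$. By (5), a node with $x\le1$ keeps $x\le1$ as long as at most one neighbor is not low. With high probability, no three displaced nodes are within distance 4 of one another, and no E node lies on a loop of length at most 4. Let $S$ consist of the E nodes and the nodes with two E neighbors. Then every node outside $S$, and every E node, has at most one neighbor in $S$. So nodes outside $S$ never fire, and E nodes never fire again. The other members of $S$ are undisplaced, and their neighbors are low after time $W$. By Lemma 1(b) and the same barrier, they fire at most once. ∎

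We now turn to exactly periodic states and their driving loops. In a COS of period $T$, each node fires once per period. The signed firing delays around an oriented loop of length $L$ add up to $MT$, where the integer $M$ is the *multiplicity* of the loop [4]. Following the earliest input of each node backward leads to a *driving loop* [5].

To prescribe the multiplicities, assign integers $w_{ij}=-w_{ji}$ to the links and let $M$ be their sum around a loop. Assume that some $M$ is nonzero, and let $\mu$ be the minimum of $L/M$ over loops with $M>0$.

**Theorem 2.** *Let $\beta<2$, let $\varepsilon$ be as in Theorem 1, and put $\mu_0=2(\Lambda+1)/\tau_3^-$. On any connected network of degree 3, every assignment with $\mu\ge\mu_0$ is realized by a periodic solution of Eq. (1) in which each node fires once per period. Its period satisfies*

$$
(1-\zeta)\,\tau_2\,\mu\le T\le(1+\zeta)\,\tau_1\,\mu, \tag{11}
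$$

*and each of its driving loops satisfies $(1-\zeta)\tau_2\le MT/L\le(1+\zeta)\tau_1$. With probability tending to 1, RRN3 has at least $e^{cN}$ distinct solutions of this kind, where $c>0$ does not depend on $N$.*

*Proof.* Write $\tau_*=\tau_3^-$ and define $k$ by $e^{k\tau_*/2}=3$. We first convert trial delays $\delta_i\in[\tau_*,\tau^++\tau_*/2]$ into a period and firing times. Consider the irreducible matrix

$$
B_{ij}(T)=A_{ij}\,e^{-k(\delta_i-w_{ji}T)}.
$$

Its entries are log-convex in $T$, so its spectral radius is also log-convex [18]. The radius is at most $1/3$ at $T=0$, and it diverges as $T\to\infty$ because some loop has $M>0$. It therefore equals 1 at a unique $T>0$. Write the Perron vector there as $e^{-kt_i}$, with $t_1=0$. Both $T$ and the $t_i$ depend continuously on $\delta$.

Let $\bar t_i$ be the minimum of $t_j-w_{ji}T$ over the neighbors $j$ of $i$. The eigenvector equation has three terms, so

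$$
\bar t_i-\tau_*/2\le t_i-\delta_i\le\bar t_i. \tag{12}
$$

The lags $\Delta_{ji}=t_i-t_j+w_{ji}T$ are antisymmetric and sum to $MT$ around a loop. By (12), all of them satisfy $|\Delta_{ji}|\le2\tau^+$, and the lag from the earliest neighbor is at least $\tau_*/2$. Following earliest neighbors backward closes a loop with $MT\ge L\tau_*/2$. Together with a loop attaining $\mu$, this gives

$$
\Lambda+1\le\mu\tau_*/2\le T\le2\tau^+\mu=:T_{\max}.
$$

Next give each node a trial inhibitor value $\nu_i\in[0,a\eta h]$ and a trial profile $U_i:[0,T_{\max}]\to[0,1]$. We require $U_i\ge1-\eta$ on $[\eta\tau_0,1.6]$ and $U_i\le\eta$ on $[W,T_{\max}]$. We also require a Lipschitz constant no larger than the maximum of $|\dot u|$ allowed by Eq. (1). The data $(\delta,\nu,U)$ form a compact convex set in the uniform norm.

Start node $i$ at $(\eta,\nu_i)$ at time $t_i-T$. Drive it with prescribed signals in which each neighbor $j$ restarts the profile $U_j$ at all times $t_j+nT$. One round of these pulses starts within $2\tau^+$ of $t_i-T$. The next begins at $\bar t_i\ge t_i-T+\Lambda$. By Lemmas 1 and 2, the node is quiet and recovered at $\bar t_i$, and it next fires at a time

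$$
t_i'\in[\bar t_i+\tau_*,\ \bar t_i+\tau^+].
$$

Define new data by $\delta_i'=\delta_i+t_i'-t_i$ and $\nu_i'=v_i(t_i')$. Let $U_i'$ be the computed activator from $t_i-T$ to $t_i'$, held at $\eta$ afterward. By (12) and Lemma 1, the new data lie in the same set. The map is continuous, since the driving signals depend continuously on the data in $L^1$ and the firing is a transversal crossing. Schauder's theorem gives a fixed point. There $t_i'=t_i$, every trajectory closes up, and it coincides with the signal supplied to its neighbors. Its periodic extension therefore solves Eq. (1).

In this solution every lag is at most $\tau^+$, so $MT\le L\tau^+$ on every loop. A node on a driving loop fires before its successor, so it has at most two inputs. Lemma 2(b) then gives $MT\ge L\tau_2^-$ on that loop. These inequalities prove the stated bounds.

To count solutions, note that RRN3 is connected with high probability, and that the expected number of links on loops shorter than $\mu_0$ is bounded. Take a spanning tree. From the $N/2+1$ links outside it, discard those on such short loops, and greedily select $cN$ links at mutual distances at least $\mu_0$. Give each selected link the value $0$ or $\pm1$, and all other links the value $0$. A loop through $l$ selected links has length at least $l\mu_0$, so every nonzero choice has $\mu\ge\mu_0$. Different choices give different multiplicities on the loops that the selected links close with the tree. This yields $3^{cN}-1$ distinct solutions. ∎

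These results bear on several observations of Ref. [4]. The need for a spread of initial phases appears here as the need for a defect, and one defect in a large network is enough. Once many more than $\sqrt N$ nodes are displaced, $P_{\rm osc}$ saturates throughout the range covered, in keeping with the reported insensitivity to $p$. The oscillation does not depend on fine tuning. The proof is unchanged if the undisplaced nodes start anywhere in the quiet, recovered region and the R nodes start with any quiet $u$, so the oscillating initial conditions contain open sets.

Theorem 2 gives a rigorous counterpart of the band found by plotting $T$ against $L/M$. It also shows that, in these solutions, the length per pulse of any driving loop exceeds the minimum $\mu$ by at most a factor close to $\tau_1/\tau_2$. The multiplicities selected in Theorem 1 are obtained by putting $w=1$ on each defect, directed from driver to center. A loop of multiplicity $M>0$ then contains at least $M$ segments in $G'$ leading from a center to a driver, so $\mu\ge\ell_2$. Hence the pattern of multiplicities chosen by the random stimulus is also carried by an exactly periodic solution.

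Two questions remain open. First, we have not shown that the oscillations of Theorem 1 converge to a strictly periodic orbit, or that the orbits of Theorem 2 are stable. Second, the theorems do not cover the simulated case $\varepsilon=0.04$, $p=0.5$ with broadly distributed initial states. Our bound on $\varepsilon$ is far from optimized, and a dense stimulus places defects so close together that conduction blocks cannot be ruled out in this way. At the parameters of Ref. [4], the leading-order formulas give only the right order of magnitude: $D_l\approx0.04$ against the observed $0.1$, and $\tau_1\approx1.7$ and $0.5$ at $D=0.11$ and $0.6$ against fitted slopes of $1.21$ and $0.25$.

---

[1] T. J. Lewis and J. Rinzel, Network: Comput. Neural Syst. **11**, 299 (2000).

[2] N. Vladimirov, Y. Tu and R. D. Traub, Front. Comput. Neurosci. **6**, 17 (2012).

[3] A. Roxin, H. Riecke and S. A. Solla, Phys. Rev. Lett. **92**, 198101 (2004).

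[4] P. McGraw and M. Menzinger, *Self-Sustaining Oscillations in Complex Networks of Excitable Elements*, arXiv:1009.0537.

[5] X. Liao et al., *Universal driving structure of self-sustained oscillatory complex networks*, arXiv:0906.2356.

[6] X. Liao, Q. Xia, Y. Qian, L. Zhang, G. Hu and Y. Mi, *Pattern formation in oscillatory complex networks consisting of excitable nodes*, arXiv:1009.2150.

[7] J. M. Greenberg, C. Greene and S. Hastings, SIAM J. Algebraic Discrete Methods **1**, 34 (1980).

[8] J. Gravner, H. Lyu and D. Sivakoff, Ann. Appl. Probab. **28**, 3324 (2018).

[9] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987).

[10] H. J. Hupkes and B. Sandstede, SIAM J. Appl. Dyn. Syst. **9**, 827 (2010).

[11] C. Carvallo, P. Groisman and D. Mitsche, *Random 3-regular graphs are not globally synchronizing*, arXiv:2610.09135.

[12] M. Bär and M. Eiswirth, Phys. Rev. E **48**, R1635 (1993).

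[13] G. B. Ermentrout and N. Kopell, SIAM J. Appl. Math. **46**, 233 (1986).

[14] N. C. Wormald, *Models of random regular graphs*, in Surveys in Combinatorics 1999 (Cambridge University Press), p. 239.

[15] B. Bollobás and W. Fernandez de la Vega, Combinatorica **2**, 125 (1982).

[16] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989).

[17] B. Bollobás, European J. Combin. **9**, 241 (1988).

[18] J. F. C. Kingman, Quart. J. Math. **12**, 283 (1961).
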